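\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hf}{\hat f}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Uniform asymptotics for walks in a Weyl chamber]{Uniform asymptotics for the number of walks in a Weyl chamber of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

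\begin{abstract}
We count reflectable lattice walks of length $n$ in the region $0<x_1<\dots<x_k$ when both the starting point and the end point may depend on $n$ in an arbitrary way. The proportion of walks that stay in the region is shown to be, up to constant factors, an explicit product over the positive roots, with no restriction on the two points. We also give an asymptotic formula for this proportion with relative error $O(1/d)$, where $d$ is the distance of the displacement from the boundary of its possible range. This error term is best possible. As applications, we show that the leading term of Feierl's formula for fixed points is valid exactly when both points are $o(\sqrt n)$, and we find the order of magnitude of the number of skew standard tableaux with boundedly many rows.
\end{abstract}

\maketitle

\section{Introduction}

Many questions on non-intersecting paths, tableaux and diagrams amount to counting lattice walks in the Weyl chamber $0<x_1<\dots<x_k$. For the step sets classified by Grabiner and Magyar~\cite{GM}, the reflection principle of Gessel and Zeilberger~\cite{GZ} expresses the number $P_n^+(u\to v)$ of such walks as an alternating sum of numbers $P_n$ of unrestricted walks. The terms may cancel to high order, so that even the size of the sum is not apparent.

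Feierl~\cite[Theorem~5.1]{F}, extending work of Krattenthaler, Guttmann and Viennot~\cite{KGV}, determined the asymptotics of $P_n^+(u\to v)$ for fixed $u$ and $v$, for all reflectable walks with composite steps. Results in which the points move with $n$ are of two kinds. On the scale $\sqrt n$ there are local limit theorems for much more general walks, by Denisov and Wachtel~\cite{DW} and Raschel and Tarrago~\cite{RT} in cones, and by Grama and Xiao~\cite{GX} and Tarasov~\cite{Ta} on the half-line with both points arbitrary. These theorems, like the Gaussian bounds of Varopoulos~\cite{V}, do not give the order of magnitude when $|v-u|$ is comparable to $n$. Such displacements are covered by the work of Tate and Zelditch~\cite{TZ} and of Postnova and Reshetikhin~\cite{PR} on multiplicities in tensor powers, but there the walk starts at the apex of the chamber.

Our main results remove the restriction on $u$ and $v$ from Feierl's theorem, for all of his models. Theorem~\ref{thm:order} states that
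\[
P_n^+(u\to v)\asymp P_n(u\to v)\prod_{\beta}\frac{\beta(u)\beta(v)}{\beta(u)\beta(v)+V_\beta}
\]
for all $n$, $u$ and $v$. Here $\beta$ runs through the positive roots, and $V_\beta$ is an explicit piecewise linear function of $n$ and $v-u$. Theorem~\ref{thm:main} expresses $P_n^+/P_n$ as a determinant of elementary functions, with relative error $O(1/d)$, where $d$ is the distance of $v-u$ from the boundary of the polytope of possible displacements. So the error is $O(1/n)$ as long as the speed of the walk stays below the maximal one, and the formula remains asymptotically correct until $d$ is bounded. The order $1/d$ cannot be improved. The dimension and the step set are fixed throughout.

For Brownian motion, a product estimate of this shape was conjectured by Graczyk and Sawyer~\cite{GS} and proved by them in type $A$. Stempak~\cite{St} treated type $B_2$. We use the Brownian estimate as a tool and include a proof along the lines of~\cite{GS}.

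The proofs may be summarised as follows. If all coordinates fluctuate on a common scale, we write the alternating sum as an integral against a \emph{positive} measure, which disposes of the cancellations. This is a form of the product formula for spherical functions; its relevance for heat kernels is noted in~\cite{GS}, and a related passage to the Lie algebra appears in Kuperberg~\cite{K}. If the scales differ, we cut the system in two by a Laplace expansion. The resulting pieces depend on each other only through the numbers of steps they receive. We control these numbers uniformly by a switching argument, which borrows the sign-compatible decompositions used in integer programming (see Hochbaum and Shanthikumar~\cite{HS}).

Section~\ref{sec:model} describes the model. Section~\ref{sec:steps} contains the estimates for unrestricted walks, and Section~\ref{sec:det} those for alternating sums. The main theorems are stated and proved in Sections~\ref{sec:order} and~\ref{sec:asy}. Applications follow in Section~\ref{sec:app}, and the Brownian estimate is proved in the appendix.

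\section{Reflectable walks of type $B$}\label{sec:model}

There are two sets of \emph{atomic steps}: the lock step set $\{-1,1\}^k$ and the random turns set $\{\pm e_1,\dots,\pm e_k\}$. We refer to these cases as (LS) and (RT). Each comes with a generating function and a norm:
\begin{align*}
\text{(LS)}\qquad A(z)&=\prod_j(z_j+z_j^{-1}), & \|y\|&=\max_j|y_j|,\\
\text{(RT)}\qquad A(z)&=\sum_j(z_j+z_j^{-1}), & \|y\|&=\sum_j|y_j|.
\end{align*}
The Euclidean norm is written $|y|$, and $\mathcal L$ is the lattice spanned by the atomic steps.

Fix a polynomial $p(t)=\sum_i p_it^i$ of degree $r\ge1$ with non-negative coefficients. A \emph{composite step} is a word of $i$ atomic steps with $p_i>0$, and its weight is $p_i$. The step generating function is thus $S=p(A)$. By \cite[Lemma~3.2]{F}, this covers all non-trivial models of that paper. We write $P_n(u\to v)$ for the total weight of the walks from $u$ to $v$ with $n\ge1$ composite steps, and $P_n^+(u\to v)$ for the weight of those which lie in $\mathcal W^0=\{0<x_1<\dots<x_k\}$ after every atomic step. Put
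\[
N=rn,\qquad d(y)=N-\|y\|,\qquad f(y)=[z^y]S(z)^n,\qquad f_m(y)=[z^y]A(z)^m .
\]
Then $P_n(u\to v)=f(v-u)$, and $f$ is a non-negative combination of $f_0,\dots,f_N$. The \emph{parity} of $y\in\mathcal L$ is that of any coordinate in (LS), and that of $\sum_jy_j$ in (RT). We have $f_m(y)>0$ if and only if $\|y\|\le m$ and $y$ has the parity of $m$.

The constants $c,C>0$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $k$, on $p$ and on any constants in the hypotheses of the statement at hand.

The positive roots are $e_j$ and $e_j\pm e_i$ with $i<j$. For such a root $\beta$ we put $j(\beta)=j$ and $\beta(y)=\beta\cdot y$. The simple roots are $\alpha_1=e_1$ and $\alpha_i=e_i-e_{i-1}$, and their reflections generate the group $W$ of signed permutations. A set $\Delta$ of simple roots generates a subgroup $W_\Delta$ with positive roots $R_\Delta$. We call $u$ \emph{$\Delta$-dominant} if $\alpha(u)>0$ for all $\alpha\in\Delta$. For $\Delta$-dominant $u,v\in\mathcal L$ and a $W$-invariant function $F$, we set
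\[
D_\Delta F(u,v)=\sum_{w\in W_\Delta}\sgn(w)F(v-wu).
\]

The irreducible factors $W_B$ of $W_\Delta$ act on disjoint intervals $B\subseteq\{1,\dots,k\}$, which we call \emph{blocks}. A block is of type $A$ if $W_B$ consists of all permutations of at least two coordinates, and of type $B$ if it consists of all signed permutations. Among the atomic walks with $m$ steps in $\R^B$ from $(u_j)_{j\in B}$ to $(v_j)_{j\in B}$, let $q_B(m)$ be the proportion that stay in the open chamber of $W_B$.

If $f(y)>0$, then $\Prob_y$ and $\E_y$ refer to an unrestricted walk with displacement $y$, chosen with probability proportional to its weight. Let $M_B$ be the number of its atomic steps that move a coordinate in $B$.

\begin{lemma}[Reflection principle]\label{lem:refl}
The sum $D_\Delta f(u,v)$ is the weight of the walks from $u$ to $v$ that remain $\Delta$-dominant. If $y=v-u$ and $f(y)>0$, then
\[
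D_\Delta f(u,v)=f(y)\,\E_y\prod_Bq_B(M_B).
\]
\end{lemma}
\begin{proof}
The first statement is the theorem of \cite{GZ}, applied to each $f_m$. For the second, condition on the lengths of the composite steps and, in (RT), on the block moved by each atomic step. The projections of the walk to the blocks are then independent and uniformly distributed.
\end{proof}

We write $z\succ y$ if $y\in\conv(Wz)$, and use the same notation for $W_B$ when a single block is considered. Clearly,
\begin{equation}\label{eq:schur}
z\succ y\quad\Longrightarrow\quad\Psi(z)\ge\Psi(y)\quad\text{for every convex invariant function }\Psi.
\end{equation}
For $y,z$ in the closed chamber, $z\succ y$ holds if and only if $z-y$ is a non-negative combination of positive roots. We also use the rearrangement inequality $v-wu\succ v-u$ for $w\in W_\Delta$, which is contained in Lemma~\ref{lem:measure} below.

\section{Step generating functions}\label{sec:steps}

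This section deals with unrestricted walks. The point is to obtain estimates that stay uniform when the saddle point tends to infinity.

For $\tau>0$ define the even convex function
\begin{equation}\label{eq:phi}
\phi_\tau(t)=\begin{cases}
\frac{\tau+t}2\log(\tau+t)+\frac{\tau-t}2\log(\tau-t)&\text{(LS)},\\[2pt]
t\arsinh(t/\tau)-\sqrt{\tau^2+t^2}&\text{(RT)},
\end{cases}
\end{equation}
where in (LS) we put $\phi_\tau(t)=+\infty$ for $|t|>\tau$. Its second derivative is $\tau/(\tau^2-t^2)$ and $(\tau^2+t^2)^{-1/2}$, respectively. Let $\Phi_\tau(y)=\sum_j\phi_\tau(y_j)$ and $\hf_\tau=e^{-\Phi_\tau}$.

Let $\xi\in\R^k$ with $\|\xi\|<N$. There is a unique $\theta\in\R^k$ with $n\nabla_\theta\log S(e^\theta)=\xi$. Writing $A=A(e^\theta)$, we define
\begin{equation}\label{eq:tau}
\tau=\tau(\xi)=\frac{nAp'(A)}{p(A)}\quad\text{(LS)},\qquad
\tau=\tau(\xi)=\frac{2np'(A)}{p(A)}\quad\text{(RT)}.
\end{equation}
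The saddle point equation then reads $\xi_j=\tau\tanh\theta_j$ and $\xi_j=\tau\sinh\theta_j$, respectively. In both cases $\theta_j=\phi_\tau'(\xi_j)$.

Let $X_j^+$ and $X_j^-$ be the numbers of atomic steps that increase and decrease the $j$-th coordinate. If the $n$ composite steps $\sigma$ are drawn independently, with probabilities proportional to their weights times $e^{\theta\cdot\sigma}$, then $X_j^\pm$ has mean
\[
\mu_j^\pm=\tfrac12(\tau\pm\xi_j)\quad\text{(LS)},\qquad \mu_j^\pm=\tfrac12\tau e^{\pm\theta_j}\quad\text{(RT)}.
\]
Put $\delta_j=\min(\mu_j^+,\mu_j^-)$ and $\delta_0=n$. The mean number $\bar M=nAp'(A)/p(A)$ of atomic steps satisfies $\bar M\asymp n$ and $0\le N-\bar M\lesssim n/A$. In (LS) we have $\delta_j\asymp ne^{-2|\theta_j|}$, and in (RT) we have $\bar M=\sum_j(\tau^2+\xi_j^2)^{1/2}$ and $\tau\asymp n/A$. Hence
\begin{align}
\text{(LS)}\qquad&\tau\asymp n,\qquad \tau-|\xi_j|=2\delta_j,\qquad 0\le N-\tau\lesssim\sqrt{\delta_i\delta_j}\quad(0\le i<j\le k),\label{eq:LS}\\
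\text{(RT)}\qquad&\sum_j\Big(\sqrt{\tau^2+\xi_j^2}-|\xi_j|\Big)\le d(\xi)\lesssim\tau.\label{eq:RT}
\end{align}

\begin{lemma}\label{lem:conc}
Let $f(y)>0$ and $h=1+|y-\xi|$. Let $X$ be one of the $X_j^\pm$, and $\mu$ the corresponding $\mu_j^\pm$. Then
\[
\Prob_y(|X-\mu|\ge t)\lesssim e^{-ct^2/(\mu+t)}\quad(t\ge Ch),\qquad\text{and}\qquad\E_yX=\mu+O(h).
\]
\end{lemma}
\begin{proof}
Let $K_\sigma$ be the number of occurrences of the composite step $\sigma$, and $\mu_\sigma$ its mean for the independent steps above. As $X$ is a fixed non-negative integer combination of the $K_\sigma$, it suffices to prove both claims for these. There is a fixed integer matrix $\mathsf B$ with $\mathsf B(\mu_\sigma)=(n,\xi)$ such that, under $\Prob_y$, the law of $K=(K_\sigma)$ is proportional to $\prod_\sigma\mu_\sigma^{K_\sigma}/K_\sigma!$ on the non-negative integer solutions of $\mathsf BK=(n,y)$.

There is a finite set $\mathcal G$ of non-zero integer vectors in $\ker\mathsf B$ such that every real vector $z$ can be written as
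\begin{equation}\label{eq:conf}
z=z^0+\sum_{g\in\mathcal G}c_gg,\qquad c_g\ge0,\qquad|z^0|\lesssim|\mathsf Bz|,
\end{equation}
with all summands in one closed orthant. Indeed, the graph of $\mathsf B$ meets each closed orthant in a cone generated by finitely many integer vectors. Expand $(z,\mathsf Bz)$ in these generators. Since there is no cancellation, those with non-zero second component contribute $O(|\mathsf Bz|)$.

Suppose that $|K_\sigma-\mu_\sigma|\ge t\ge Ch$, and apply \eqref{eq:conf} to $z=K-(\mu_\sigma)$. Some $g$ with $g_\sigma\ne0$ has $c_g\ge l:=\lfloor ct\rfloor\ge2$. Each coordinate of $K-lg$ lies between that of $K$ and that of $(\mu_\sigma)$. So $K-lg$ is again a solution, no factor of the weight decreases, and the factor belonging to $\sigma$ is multiplied by at least $\prod_{i<l}(1+i/\mu_\sigma)\ge e^{ct^2/(\mu_\sigma+t)}$. For each $g$ the map $K\mapsto K-lg$ is injective. This proves the tail bound.

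Now apply \eqref{eq:conf} to $z=\E_yK-(\mu_\sigma)$. Take $g$ with $c_g>0$, and let $m$ be the least $\mu_\sigma$ with $g_\sigma\neq0$. If $m\le h^2$, the tail bound gives $c_g\lesssim h$. Otherwise write $g=g^+-g^-$ with positive and negative parts. Since $\mathsf Bg^+=\mathsf Bg^-$, a shift of the summation variable gives, with falling factorials,
\[
\E_y\prod_\sigma(K_\sigma)_{g^+_\sigma}\,\mu_\sigma^{-g^+_\sigma}=\E_y\prod_\sigma(K_\sigma)_{g^-_\sigma}\,\mu_\sigma^{-g^-_\sigma}.
\]
Expanding both sides and using the tail bound, we obtain $\sum_\sigma g_\sigma z_\sigma/\mu_\sigma=O(1/m)$. Since $g_\sigma z_\sigma\ge c_gg_\sigma^2$ for all $\sigma$, it follows that $c_g=O(1)$. Thus $z=O(h)$.
\end{proof}

We shall combine this lemma with the following consequence of H\"older's inequality. If boundedly many random variables satisfy $\E Z_i=O(\epsilon)$ and $\E|Z_i|^l=O(\epsilon^{l/2})$ for each fixed $l$, where $\epsilon\lesssim1$, then
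\begin{equation}\label{eq:holder}
\E\prod_i(1+Z_i)=1+O(\epsilon).
\end{equation}

The next two lemmas compare coefficients with $\hf$. The first is crude and global, the second precise and local.

\begin{lemma}\label{lem:crude}
Let $m\ge1$ and $f_m(y)>0$. Put $\lambda=m$ in \textup{(LS)}, and define $\lambda$ by $\sum_j(\lambda^2+y_j^2)^{1/2}=m+2$ in \textup{(RT)}. Then, for all $z\in\mathcal L$,
\[
f_m(z)/f_m(y)\lesssim(1+|z-y|)^k\,\hf_\lambda(z)/\hf_\lambda(y).
\]
\end{lemma}
\begin{proof}
In (LS) this follows from $\binom m{(m+t)/2}\asymp(2m)^me^{-\phi_m(t)}(1+m-|t|)^{-1/2}$. In (RT), let $Y_j^\pm$ be independent Poisson variables with means $a_j^\pm=\frac12\big((\lambda^2+z_j^2)^{1/2}\pm|z_j|\big)$. The multinomial theorem gives
\[
\frac{(\lambda/2)^m}{m!}f_m(z)=\hf_\lambda(z)\,\Prob\Big(\sum_jY_j^-=\frac{m-\|z\|}2,\ \ Y_j^+=Y_j^-+|z_j|\text{ for all }j\Big).
\]
Conditioning on the $Y_j^-$ shows that the probability is $\lesssim(1+\sum_ja_j^-)^{-1/2}\prod_j(1+a_j^+)^{-1/2}$.

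For $z=y$ this bound is attained up to a constant. Indeed, the prescribed value of $\sum_jY_j^-$ is then its mean minus one. Given this value, the $Y_j^-$ are multinomial with $\E(Y_j^--a_j^-)^2\le2a_j^-$. So with probability at least $1/2$ each $Y_j^+$ is prescribed within $C(a_j^+)^{1/2}$ of its mean $a_j^+\ge\lambda/2\ge1/k$. The lemma follows, because the $a_j^\pm$ are $1$-Lipschitz in $z$.
\end{proof}

\begin{lemma}\label{lem:fine}
Let $f(x)>0$, let $d=d(x)$ be large, and let $\tau=\tau(x)$. Let $y\succ x$ be a lattice point of the same parity with $s=1+|y-x|\le d^{1/10}$. Then $\rho=f(y)/f(x)$ and $\hat\rho=\hf_\tau(y)/\hf_\tau(x)$ satisfy
\[
|\rho-\hat\rho|\lesssim s^2\hat\rho^{1/2}/d+d^{-4/3}.
\]
\end{lemma}
\begin{proof}
Take $\xi=x$ and write $X=(X_i)$ for the vector of the $2k$ counts $X_j^\pm$. Let $j_0$ maximise $|x_j|$ in (LS) and minimise it in (RT). Let $X_*$ be the count of coordinate $j_0$ with the smaller mean $\delta=\delta_{j_0}$.

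We define an integer vector $b=O(s)$ such that $X\mapsto X+b$ changes the displacement from $x$ to $y$ and preserves the number of atomic steps. In (LS), put $b_j^\pm=\pm(y_j-x_j)/2$. In (RT), let $\epsilon_j=\pm1$ be the sign of $x_j$ (with $+1$ for $x_j=0$). Add $\epsilon_j(y_j-x_j)$ to $X_j^{\epsilon_j}$ for each $j$, and then subtract $\frac12\sum_j\epsilon_j(y_j-x_j)$ from both counts of coordinate $j_0$.

Let $\delta'$ be the second smallest of the $2k$ means in (LS), and the larger mean of coordinate $j_0$ in (RT). Every count other than $X_*$ with $b_i\ne0$ has mean at least $\delta'\ge\delta$. By \eqref{eq:LS} and \eqref{eq:RT},
\begin{equation}\label{eq:dd}
\delta\delta'\gtrsim d^2.
\end{equation}

The weight of the walks with given counts is $1/\prod_iX_i!$ times a function of the number of atomic steps. Therefore
\begin{equation}\label{eq:shift}
\rho\,\Prob_y(X\ge b)=\rho_0\,\E_x\prod_iY_i,\qquad Y_i=\frac{\mu_i^{b_i}X_i!}{(X_i+b_i)!},\qquad\rho_0=\prod_i\mu_i^{-b_i}=e^{-\theta\cdot(y-x)}.
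\end{equation}
Here $Y_i=0$ if $X_i+b_i<0$, and the left side is $0$ if $f(y)=0$. Suppose that $\mu_i\ge d^{1/3}$, so that $s\le\mu_i^{3/10}$. For $|X_i-\mu_i|\le\mu_i^{2/3}$ we have
\[
Y_i=1-b_i\frac{X_i-\mu_i}{\mu_i}+O\Big(\frac{s^2}{\mu_i}+\frac{s^2(X_i-\mu_i)^2}{\mu_i^2}\Big).
\]
Other values of $X_i$ are negligible by Lemma~\ref{lem:conc}, since $Y_i\le(\mu_i+X_i)^{|b_i|}$. So $Z_i=Y_i-1$ satisfies the hypotheses of \eqref{eq:holder} with $\epsilon=s^2/\mu_i$. Also $\Prob_y(X_i<b_i)\lesssim e^{-c\mu_i}$. Let $m$ be the minimum of $d$ and of the $\mu_i$ with $b_i\neq0$. Using Taylor's formula for $\hat\rho$, we conclude that
\begin{equation}\label{eq:both}
\rho\text{ and }\hat\rho\text{ both equal }\rho_0\big(1+O(s^2/m)\big)\qquad\text{if }m\ge d^{1/3}.
\end{equation}
As $\hat\rho\le1$ by \eqref{eq:schur}, this settles the case $m\ge cd$.

For small $c$, by \eqref{eq:dd}, the remaining case is $m=\delta\le\delta'/2$ and $\gamma:=-b_*\ne0$. In (LS), $|x_{j_0}|$ then exceeds $0$ and all other $|x_j|$ by $\gtrsim d$. In (RT), all $|x_j|$ are $\gtrsim d$. In both cases $2\gamma=\|y\|-\|x\|\ge0$, so $\gamma\ge1$. We claim that
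\begin{equation}\label{eq:rho0}
\rho_0\lesssim(\delta/\delta')^\gamma.
\end{equation}
In (LS), let $t_1$ be the second largest $|x_j|$ (zero if $k=1$) and put $\psi''=\phi_\tau''1_{\{|t|<t_1\}}$. In (RT), put $\psi''=\phi_\tau''1_{\{|t|>|x_{j_0}|\}}$. Take $\psi$ even. Since $0\le\psi''\lesssim1/d$, \eqref{eq:schur} gives $\sum_j\psi'(x_j)(y_j-x_j)\ge-Cs^2/d$. The number $\theta\cdot(y-x)$ exceeds this sum by $2\gamma(|\theta_{j_0}|-\phi_\tau'(t_1))$ in (LS), and by $2\gamma|\theta_{j_0}|$ in (RT). Both are at least $\gamma\log(\delta'/\delta)$, which proves \eqref{eq:rho0}.

If $\delta\ge d^{1/3}$, then $\rho_0^{1/2}\lesssim\delta/d$ by \eqref{eq:dd} and \eqref{eq:rho0}, and \eqref{eq:both} gives the assertion. If $\delta<d^{1/3}$, then $\delta'\gtrsim d^{5/3}$, and convexity gives $\hat\rho\le\rho_0\lesssim d^{-4/3}$. Moreover $(\E_xX_*^{2\gamma})^{1/2}\le(Cd^{1/3})^\gamma$ by Lemma~\ref{lem:conc}, and the condition $X_*\ge b_*$ is void. So \eqref{eq:shift}, \eqref{eq:rho0} and the Cauchy--Schwarz inequality give $\rho\lesssim(Cd^{1/3}/\delta')^\gamma\lesssim d^{-4/3}$.
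\end{proof}

\section{Determinants and asymptotics}\label{sec:det}

We now turn to the alternating sums. We first treat one block on one scale, and then show how to separate different scales.

\subsection{A single scale}
In this subsection $W_B$ acts on $\R^l$, $l=|B|$, with positive roots $R$. The points $u,v$ are lattice points of its open chamber, $y=v-u$, and $DF=\sum_{w\in W_B}\sgn(w)F(v-wu)$. Let $\varpi(z)=\prod_{\beta\in R}\beta(z)$, and let $E$ be the affine space $y+\operatorname{span}R$.

\begin{lemma}\label{lem:measure}
There is a finite positive measure $\nu$ on $\{z\in E:z\succ y\}$, depending on $u$ and $v$, such that
\[
DF=\int\frac{\varpi(-\partial)F(z)}{\varpi(z)}\,d\nu(z)
\]
for every invariant Schwartz function $F$. Moreover $v-wu\succ y$ for all $w\in W_B$.
\end{lemma}
\begin{proof}
Regard $\R^l$ as a Cartan subalgebra for $G=U(l)$ in type $A$, and for $G=SO(2l+1)$ in type $B$. For $g\in G$, let $z(g)$ be the point of the closed chamber conjugate to $v-\Ad(g)u$. Lidskii's theorem \cite[Theorem~III.4.1]{B} says that the difference of the ordered spectra of two Hermitian matrices is majorised by the spectrum of their difference. It gives $z(g)\succ y$; in type $B$ one applies it to the spectra $(-v,0,v)$ and $(-u,0,u)$. Taking for $g$ a representative of $w$ gives the last assertion.

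Harish-Chandra's formula~\cite{HC} states that, with a constant $c_G>0$,
\[
\psi(z,\zeta):=\int_Ge^{i\langle\Ad(g)z,\zeta\rangle}dg=\frac{c_G}{\varpi(z)\varpi(i\zeta)}\sum_w\sgn(w)e^{i\,wz\cdot\zeta}.
\]
Write $F(z)=\int\check F(\zeta)e^{iz\cdot\zeta}d\zeta$. Antisymmetrising gives
\[
\frac{\varpi(-\partial)F(z)}{\varpi(z)}=\frac1{c_G|W_B|}\int\check F(\zeta)\varpi(\zeta)^2\psi(z,\zeta)\,d\zeta.
\]
By invariance of Haar measure, $\int_G\psi(z(g),\zeta)\,dg=\psi(v,\zeta)\psi(u,-\zeta)$. Inserting Harish-Chandra's formula for both factors, we see that the mean of the left side at $z=z(g)$ is $c_G\,DF/(\varpi(u)\varpi(v))$. So we may take for $\nu$ the law of $z(g)$ multiplied by $\varpi(u)\varpi(v)/c_G$.
\end{proof}

Both sides of the formula involve only the restriction of $F$ to $E$. For $T\ge1$ put
\[
H(z)=\frac{|z|^2-|y|^2}T,\qquad\Pi_B(T)=\prod_{\beta\in R}\frac{\beta(u)\beta(v)}{\beta(u)\beta(v)+T}\gtrsim T^{-|R|}.
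\]
The function $F=e^{-|z|^2/2t}$ satisfies $\varpi(-\partial)F=t^{-|R|}\varpi F$. Hence Lemma~\ref{lem:measure} and Proposition~\ref{prop:gauss} give, for fixed $a>0$ and $j\ge0$,
\begin{equation}\label{eq:mom}
\int(1+H)^je^{-aH}d\nu\asymp T^{|R|}\Pi_B(T).
\end{equation}

Assume that $\conv(W_By)$ has diameter $O(T)$, and let $\Omega$ be its closed $\varepsilon T$-neighbourhood in $E$, where $\varepsilon>0$ is fixed. A \emph{symbol} is a smooth invariant function on $\Omega$ whose derivatives of order $j$ are $O(T^{-j})$, for each $j\ge0$. Applying \eqref{eq:schur} to $C|z|^2/T^2\pm a(z)$, we see that every symbol $a$ satisfies
\begin{equation}\label{eq:symbol}
a(z)=a(y)+O(H(z)/T)\qquad(z\in\Omega,\ z\succ y).
\end{equation}

\begin{lemma}\label{lem:laplace}
Let $\Psi:E\to(-\infty,\infty]$ be convex and invariant. Suppose that, on $\Omega$, the function $(\Psi-\Psi(y))/T$ is a symbol and the Hessian of $\Psi$ is $\gtrsim1/T$. Suppose that $0\le F\lesssim T^Ce^{-\Psi}$ at the points $v-wu$, and that $F=e^{-\Psi}(a+O(T^{-|R|-1}))$ at those of them which lie in $\Omega$, where $a\asymp1$ is a symbol. Then, for large $T$,
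\[
\frac{DF}{F(y)}=\mathcal I(\Psi)\big(1+O(1/T)\big),\qquad
\mathcal I(\Psi):=J_\Psi(y)\int_\Omega e^{\Psi(y)-\Psi(z)}d\nu(z)\asymp\Pi_B(T),
\]
where $J_\Psi(z)=\prod_{\beta\in R}\partial_\beta\Psi(z)/\beta(z)$.
\end{lemma}
\begin{proof}
Normalise $\Psi(y)=0$. By \eqref{eq:schur}, applied to $\Psi-c|z|^2/T$ and $C|z|^2/T-\Psi$, we have
\begin{equation}\label{eq:energy}
\Psi(z)\asymp H(z)\qquad(z\in\Omega,\ z\succ y).
\end{equation}
Let $y^+,z^+$ be the representatives of $y$ and of $z\succ y$ in the closed chamber. Then $TH(z)\ge|z^+-y^+|^2$, and the points of the segment from $y^+$ to $z^+$ increase in the order $\succ$. Hence $\Psi(z)\gtrsim T$ for every $z\succ y$ at distance at least $\varepsilon T/2$ from $\conv(W_By)$.

Choose a symbol $\chi$ that is supported in the interior of $\Omega$ and equals $1$ within distance $\varepsilon T/2$ of $\conv(W_By)$. Replacing $F$ by $\tilde F=\chi ae^{-\Psi}$ changes $DF$ by $O(T^{-|R|-1})=O(\Pi_B(T)/T)$. By Leibniz' rule,
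\[
\varpi(-\partial)\tilde F=e^{-\Psi}\big(\chi aJ_\Psi\varpi+b/T\big),
\]
where $b$ is alternating and obeys the derivative bounds of a symbol. If a smooth function on $\Omega$ vanishes on the wall $\beta=0$, then its quotient by $\beta$ is an average of its derivative $\partial_\beta/|\beta|^2$ along a segment in $\Omega$. Dividing by one root after the other, we get $b/\varpi=O(T^{-|R|})$. For the same reason $T^{|R|}J_\Psi$ is a symbol, and it is $\asymp1$. Now \eqref{eq:symbol} gives, for $z\succ y$ in $\Omega$,
\[
\frac{\varpi(-\partial)\tilde F(z)}{\varpi(z)}=a(y)J_\Psi(y)e^{-\Psi(z)}\Big(1+O\Big(\frac{1+H(z)}T\Big)\Big).
\]
Integrate against $\nu$, and use \eqref{eq:mom} and \eqref{eq:energy}.
\end{proof}

Let $I_B$ be the smallest interval containing all coordinates of all points of $W_By$. Put
\[
Q_B=D\hf_\tau/\hf_\tau(y),\qquad\bar m=\tau\quad\text{(LS)},\qquad\bar m=\sum_{j\in B}\sqrt{\tau^2+y_j^2}\quad\text{(RT)}.
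\]

\begin{lemma}\label{lem:block}
Suppose that $T$ is large, that $|I_B|\lesssim T$, and that $\phi_\tau''\asymp1/T$ on $I_B$. Then $Q_B\asymp\Pi_B(T)$. Moreover, there are a constant $\varepsilon>0$ and a number $\kappa=O(1)$, independent of $m$, such that
\[
q_B(m)=Q_B\Big(1+\kappa\,\frac{m-\bar m}T+O\Big(\frac1T+\frac{(m-\bar m)^2}{T^2}\Big)\Big)
\]
whenever $q_B(m)$ is defined and $|m-\bar m|\le\varepsilon T$.
\end{lemma}
\begin{proof}
By the formulas for $\phi_\tau''$, Lemma~\ref{lem:laplace} applies to $\Psi=\Phi_\tau$ and $a=1$ if $\varepsilon$ is small. Thus $Q_B=\mathcal I(\Phi_\tau)(1+O(1/T))\asymp\Pi_B(T)$. We shall find functions $\Psi_m$, defined for real $m$ in an interval containing $\bar m$ and all the integers in question, with these properties:
\begin{enumerate}
\item[(a)] Lemma~\ref{lem:laplace} applies to $\Psi_m$ and, for these integers, to a constant multiple of the $l$-dimensional count $f_m$.
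\item[(b)] $T^{j-1}\partial_m^j(\Psi_m-\Psi_m(y))$ is a symbol for $j=1,2$.
\item[(c)] $\mathcal I(\Psi_{\bar m})=\mathcal I(\Phi_\tau)(1+O(1/T))$.
\end{enumerate}
By (b) and \eqref{eq:mom}--\eqref{eq:energy}, the $j$-th derivative of $\mathcal I(\Psi_m)$ in $m$ is $O(T^{-j}\Pi_B(T))$ for $j=1,2$. Since $q_B(m)=Df_m/f_m(y)$, the lemma then follows from Taylor's formula.

In (LS), take $\Psi_m=\Phi_m$. We have $m-|z_j|\asymp T$ on $\Omega$. So (a) follows from Stirling's series and the bound $\binom m{(m+t)/2}\le(2m)^me^{-\phi_m(t)}$, while (b) and (c) are clear.

In (RT), $f_m(z)$ is, for $z\in E$ and up to a constant factor, the coefficient of $\zeta^z$ in
\[
G_m(\zeta)=\Big(\sum_j(\zeta_j+\zeta_j^{-1})\Big)^m\qquad\text{or}\qquad G_m(\zeta)=\Big(\sum_j\zeta_j\Big)^{m_+}\Big(\sum_j\zeta_j^{-1}\Big)^{m_-},
\]
in types $B$ and $A$ respectively, where $m_\pm=\frac12(m\pm\sum_jy_j)\ge0$. Put
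\[
\Psi_m(z)=\sup_\vartheta\big(\vartheta\cdot z-\log G_m(e^\vartheta)\big).
\]
In type $A$, $\vartheta$ is taken modulo constant vectors. The coefficient is at most $e^{-\Psi_m(z)}$.

For $m=\bar m\asymp T$ and $z=y$, the supremum is attained at $\vartheta_j=\phi_\tau'(y_j)$. This point is bounded, because each $\beta(\vartheta)$ is an integral of $\phi_\tau''$ over part of $I_B$. Hence $y$ has distance $\gtrsim T$ from the boundary of the domain of $\Psi_{\bar m}$. The domain of $\Psi_m$ is an invariant convex polytope with Lipschitz dependence on $m$. So the same distance bound holds for all $z\in\Omega$ and $|m-\bar m|\le\varepsilon T$, and the maximiser $\vartheta$ stays bounded. The Hessian of $\log G_m(e^\vartheta)$ is then $\asymp T$. The implicit function theorem gives (b) and the conditions on $\Psi_m$ in (a).

Now apply Cauchy's formula on the torus $|\zeta_j|=e^{\vartheta_j}$. In type $A$ we fix one variable by homogeneity, and $|G_m|$ is maximal only at $e^\vartheta$. In type $B$ it is maximal only at $\pm e^\vartheta$, and the two points contribute equally by parity. The maxima are non-degenerate, and the parameters $\vartheta$ and $m_+/m$ lie in a compact set. Laplace's method therefore expands $m^{\dim E/2}e^{\Psi_m(z)}[\zeta^z]G_m$ in powers of $1/m$, uniformly and to any order, with coefficients smooth in the parameters and a positive leading term. Truncating and averaging over $W_B$ gives the symbol required in (a).

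For (c), let $m=\bar m$. The equation for the maximiser has the form $z_j=\lambda(z)\sinh(\vartheta_j+c_0)$, where
\[
\lambda(z)=\frac{\bar m}{\sum_j\cosh\vartheta_j},\ \ c_0=0\quad(\text{type }B),\qquad
\lambda(z)^2=\frac{4m_+m_-}{\sum_je^{\vartheta_j}\sum_je^{-\vartheta_j}}\quad(\text{type }A).
\]
Hence $\partial_\beta\Psi_{\bar m}(z)=\beta(\vartheta)=\partial_\beta\Phi_\lambda(z)|_{\lambda=\lambda(z)}$. Since $\lambda(y)=\tau$, we get $J_{\Psi_{\bar m}}(y)=J_{\Phi_\tau}(y)$, by continuity if $y$ lies on a wall. Further, $\log(\lambda(z)/\tau)$ is a symbol, and $|\log(\phi_\lambda''/\phi_\tau'')|\le|\log(\lambda/\tau)|$. So \eqref{eq:symbol} gives $\partial_\beta\Psi_{\bar m}=\partial_\beta\Phi_\tau\cdot(1+O(H/T))$ at all $z\succ y$ in $\Omega$. We integrate along the segment from $y^+$ to $z^+$. Its direction is a non-negative combination of positive roots, and all $\partial_\beta\Phi_\tau$ are non-negative on it. This yields
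\[
\Psi_{\bar m}(z)-\Psi_{\bar m}(y)=\Phi_\tau(z)-\Phi_\tau(y)+O(H(z)^2/T),
\]
and (c) follows from \eqref{eq:mom} and \eqref{eq:energy}.
\end{proof}

\subsection{Separation of scales}
We return to $\R^k$. Let $F$ be $f$ or one of the functions $\hf_\lambda$. We call $y$ \emph{admissible} for $f$ if $\|y\|\le N$, and for $\hf_\lambda$ if $\hf_\lambda(y)>0$. The \emph{scale function} $V$ of $F$ at $y$ is given by
\[
\begin{array}{c|cc}
&\text{(LS)}&\text{(RT)}\\\hline
F=f&V(t)=1+N-|t|&V(t)=1+d(y)+|t|\\
F=\hf_\lambda&V(t)=1+\lambda-|t|&V(t)=1+\lambda+|t|.
\end{array}
\]
It is even and $1$-Lipschitz. For $\Delta$-dominant $u,v\in\mathcal L$ with $y=v-u$ admissible, put
\[
\Pi^F_\Delta(u,v)=\prod_{\beta\in R_\Delta}\frac{\beta(u)\beta(v)}{\beta(u)\beta(v)+V(y_{j(\beta)})}.
\]
If $F(y)=0$, then $F$ vanishes at all $z\succ y$ of the same parity, and so $D_\Delta F(u,v)=0$. We use the convention $u_0=v_0=y_0=0$.

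\begin{definition}
The root $\alpha_i$ is \emph{$L$-steep for $F$ at $y$} if $|y_i-y_{i-1}|\ge L\,V(t)$ for some $t$ between $y_{i-1}$ and $y_i$.
\end{definition}

If no root of $\Delta$ is $L$-steep, then $V$ varies by a factor of at most $1+L$ on each of the corresponding segments. So each block has a scale $T_B$, say $V(y_j)$ for its first index $j$, such that
\begin{equation}\label{eq:flat}
V\asymp T_B\ \text{ on }I_B,\qquad|I_B|\lesssim T_B,\qquad\Pi^F_\Delta(u,v)\asymp\prod_B\Pi_B(T_B),
\end{equation}
with constants depending on $L$.

\begin{lemma}\label{lem:transfer}
Let $\alpha$ be $L$-steep for $f$ at $y$, with $L\ge1$. Suppose that $\|y\|\le\lambda\le N$ in \textup{(LS)}, and that $\sum_j\big((\lambda^2+y_j^2)^{1/2}-|y_j|\big)\le4(1+d(y))$ in \textup{(RT)}. Then $\alpha$ is $c\sqrt L$-steep for $\hf_\lambda$ at $y$, with an absolute constant $c$.
\end{lemma}
\begin{proof}
In (LS) the scale function only decreases. In (RT), let $\alpha=\alpha_i$ and $a=|\alpha(y)|$. We have $1+d(y)+|t|\le a/L$ for some $t$ in the segment, so $|y_i|\le2a$. Therefore $(\lambda^2+4a^2)^{1/2}-2a\le4a/L$, which gives $\lambda\lesssim a/\sqrt L$.
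\end{proof}

\begin{lemma}\label{lem:split}
For every $K$ there is an $L\geq1$ with the following property. Let $y=v-u$ be admissible for $F$, let $\alpha\in\Delta$ be $L$-steep for $F$ at $y$, and put $\Delta'=\Delta\setminus\{\alpha\}$. Then
\begin{equation}\label{eq:split}
D_\Delta F(u,v)=D_{\Delta'}F(u,v)+\sum\pm D_{\Delta'}F(u',v'),
\end{equation}
where the sum has fewer than $|W|$ terms, and the pairs and signs do not depend on $F$. Each $y'=v'-u'$ has the parity of $y$ and satisfies $y'\succ y$, $s:=|y'-y|\ge1$ and
\begin{equation}\label{eq:decay}
F(y')\le(1+s)^{-K}F(y).
\end{equation}
Moreover, with constants depending only on $k$, and for admissible $y'$,
\begin{equation}\label{eq:temp}
\Pi^F_{\Delta'}(u,v)\asymp\Pi^F_\Delta(u,v),\qquad\Pi^F_{\Delta'}(u',v')\lesssim(1+s)^{2k^2}\Pi^F_\Delta(u,v).
\end{equation}
\end{lemma}
\begin{proof}
Since $D_\Delta F$ is symmetric in $u$ and $v$, we may assume that $\alpha=\alpha_i$ and $y_i>y_{i-1}$. Each coset $W_{\Delta'}w$ in $W_\Delta$ contains exactly one $w$ for which $u'=wu$ is $\Delta'$-dominant. This gives \eqref{eq:split} with $v'=v$.

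Let $w\ne1$, so that $\alpha(u')<0$. Put $[a,b]=[u_i',u_{i-1}']$ if $i\ge2$, and $[a,b]=[u_1',-u_1']$ if $i=1$. This interval contains $u_{i-1}$. For $i=1$ that is trivial. For $i\ge2$, the number $b$ is the largest entry of $u'$ in the block to the left of position $i$, so $b\ge u_{i-1}$. The number $a$ is the smallest of the other entries of the block, and $a>u_{i-1}$ would force $w=1$. Next, the point $u'+(b-a)(e_i+\dots+e_k)$ lies in the closed chamber of $W_\Delta$, so it is at least as close to $u$ as to $u'$. Hence $s\lesssim b-a$.

Let $F=\hf_\lambda$ and $F(y')>0$. Let $u''$ be the reflection of $u'$ in the wall of $\alpha$. Since $v-u''\succ y$,
\[
\Phi_\lambda(y')-\Phi_\lambda(y)\ge\Phi_\lambda(v-u')-\Phi_\lambda(v-u'')=\int_a^b\!\int_{v_{i-1}}^{v_i}\phi_\lambda''(t-t')\,dt\,dt'.
\]
We have $\phi_\lambda''\ge1/(2V)$ and $V(t-t')\le(1+|t'-u_{i-1}|)\,V(t-u_{i-1})$. The range of $t-u_{i-1}$ contains $[y_{i-1},y_i]$, and by steepness the integral of $1/V$ over this segment is at least $\log(1+L)$. So the double integral is at least $\frac12\log(1+L)\log(1+b-a)$, which gives \eqref{eq:decay} for large $L$.

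For $F=f$, apply Lemma~\ref{lem:crude} to each $m\le N$ with $f_m(y')>0$; for these $m$ also $f_m(y)>0$. The corresponding $\lambda$ satisfies the hypothesis of Lemma~\ref{lem:transfer}. So, for large $L$, the case just treated gives \eqref{eq:decay} for every $f_m$, and hence for $f$.

Finally, let $\beta\in R_\Delta\setminus R_{\Delta'}$ and $j=j(\beta)\ge i$. Then
\[
V(y_j)\le2|y_i-y_{i-1}|+|y_j-y_i|\le3\max(\beta(u),\beta(v))\le3\beta(u)\beta(v),
\]
so the factor of $\beta$ is at least $1/4$. For $\beta\in R_{\Delta'}$, the numbers $\beta(u)$ and $V(y_{j(\beta)})$ change by $O(s)$ when $u$ is replaced by $u'$, and they are at least $1$ before and after. This proves \eqref{eq:temp}.
\end{proof}

\section{Walks with arbitrary end points: the order of magnitude}\label{sec:order}

Our first main result holds for every pair of points that the walk can connect.

\begin{theorem}\label{thm:order}
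Let $n\ge1$, let $u,v\in\mathcal W^0\cap\mathcal L$, and suppose that $x=v-u$ satisfies $\|x\|\le rn$. Put
\[
V_j=1+rn-|x_j|\quad\textup{(LS)},\qquad V_j=1+rn-\sum_{i\ne j}|x_i|\quad\textup{(RT)}.
\]
Then, with constants depending only on $k$ and $p$,
\[
P_n^+(u\to v)\asymp P_n(u\to v)\prod_{j=1}^k\frac{u_jv_j}{u_jv_j+V_j}\prod_{\substack{1\le i<j\le k\\\epsilon=\pm1}}\frac{(u_j+\epsilon u_i)(v_j+\epsilon v_i)}{(u_j+\epsilon u_i)(v_j+\epsilon v_i)+V_j}.
\]
\end{theorem}

The following lemma handles the case without steep roots, both here and in the next section.

\begin{lemma}\label{lem:flat}
Let $\|\xi\|<N$ and $\tau=\tau(\xi)$. Let $y=v-u$ be admissible for $f$, suppose that no root of $\Delta$ is $L$-steep for $f$ at $y$, and put $h=1+|y-\xi|$. Let $\mathcal B$ be a set of blocks with $T_B\ge T\ge T_0h^2$, where $T_0=T_0(L)$ is large. Then $Q_B\asymp\Pi_B(T_B)$ for $B\in\mathcal B$, and if $f(y)>0$, then
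\[
\E_y\prod_{B\in\mathcal B}q_B(M_B)=\big(1+O(h/T)\big)\prod_{B\in\mathcal B}Q_B.
\]
\end{lemma}
\begin{proof}
We first check that $\phi_\tau''\asymp1/T_B$ on $I_B$. In (LS), \eqref{eq:flat} gives $T_B\asymp N-|\xi_j|=N-\tau+2\delta_j$ for $j\in B$. Given $j\in B$, choose another index $i\in B$, or $i=0$ if $B=\{1\}$; in the latter case $T_B\asymp V(0)\asymp n$. Then $\delta_i\lesssim T_B$, and \eqref{eq:LS} gives $T_B\lesssim(T_B\delta_j)^{1/2}+\delta_j$. Hence $\delta_j\asymp T_B$, and so $\tau-|t|\asymp T_B$ on $I_B$. In (RT), \eqref{eq:RT} gives $d(\xi)\lesssim\tau\le d(\xi)+|\xi_j|$, and so $\tau+|t|\asymp T_B$ on $I_B$ by \eqref{eq:flat}. Thus Lemma~\ref{lem:block} applies.

In (LS), $M_B-\bar m=2(X-\mu)+O(h)$, where $X$ is the count with mean $\mu=\delta_j$ for some $j\in B$. In (RT), $M_B-\bar m$ is the sum of the $X_j^\pm-\mu_j^\pm$ over $j\in B$, up to $O(h)$. All these means are $O(T_B)$. By Lemma~\ref{lem:conc}, $M_B-\bar m$ has mean $O(h)$ and $l$-th absolute moment $O(T_B^{l/2})$. The event $|M_B-\bar m|>\varepsilon T_B$ has probability $O(e^{-cT_B})$, and on it $0\le q_B/Q_B\lesssim T_B^{k^2}$. By Lemma~\ref{lem:block}, the variables $Z_B=q_B(M_B)/Q_B-1$ therefore satisfy the hypotheses of \eqref{eq:holder} with $\epsilon=h/T$.
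\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We show by induction on $|\Delta|$ that
\begin{equation}\label{eq:general}
D_\Delta f(u,v)\asymp f(y)\,\Pi^f_\Delta(u,v),\qquad|D_\Delta\hf_\lambda(u,v)|\lesssim\hf_\lambda(y)\,\Pi^{\hf_\lambda}_\Delta(u,v)
\end{equation}
for all $\lambda>0$ and all $\Delta$-dominant $u,v\in\mathcal L$ with $y=v-u$ admissible. The theorem is the first estimate for the full set of simple roots. The case $\Delta=\emptyset$ is trivial.

Let $F$ be either function, with $F(y)>0$. By the induction hypothesis, \eqref{eq:decay} and \eqref{eq:temp}, the sum in \eqref{eq:split} is $O(2^{2k^2-K}F(y)\Pi^F_\Delta(u,v))$ for $K\ge2k^2$, with a constant independent of $K$. Fix $K$ so large that, for $F=f$, this is at most half the first term of \eqref{eq:split}, and take $L$ from Lemma~\ref{lem:split}. This proves \eqref{eq:general} if some root of $\Delta$ is $L$-steep.

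Suppose that none is. Call a block large if $T_B$ exceeds a sufficiently large constant, and small otherwise. Small blocks have $\Pi_B(T_B)\asymp1$. For $F=\hf_\lambda$ we have $D_\Delta F=F(y)\prod_BQ_B$, with $\tau=\lambda$. Here $Q_B\asymp\Pi_B(T_B)$ for large blocks by Lemma~\ref{lem:block}, and $|Q_B|\le|W|$ for small blocks by \eqref{eq:schur}.

For $F=f$, apply Lemma~\ref{lem:flat} to the large blocks, with $\xi=(1-\frac1{2N})y$ and $h=O(1)$. By Lemma~\ref{lem:refl}, it remains to show that $q_B(m)\gtrsim1$ for each small block and each possible value $m$ of $M_B$.

If $m$ is bounded, it suffices to exhibit one walk in the chamber. In (LS), let every coordinate make all its upward steps first. In (RT), raise the coordinates with $y_j>0$, starting from the top, then lower the others, starting from the bottom, and spend the remaining steps moving the top coordinate up and down.

In (RT), $m\le\sum_{j\in B}V(y_j)$ is always bounded. In (LS), $m-|y_j|$ and $|I_B|$ are bounded. So if $m$ is large, the block has type $A$ and its $y_j$ have a common sign. Reversing time if necessary, we may take this sign to be positive. Then each coordinate makes boundedly many downward steps. Divide the time into $|B|$ nearly equal intervals. With probability $\gtrsim1$, the $i$-th coordinate of the block makes its downward steps in the $i$-th interval, for every $i$. Each gap then first grows and afterwards shrinks to its final value, so it stays positive.
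\end{proof}

\section{Walks with arbitrary end points: asymptotics}\label{sec:asy}

We now state the asymptotic formula. The functions $\phi_\tau$ and $\tau(\cdot)$ were defined in \eqref{eq:phi} and \eqref{eq:tau}.

\begin{theorem}\label{thm:main}
Let $u,v\in\mathcal W^0\cap\mathcal L$, and suppose that $d=rn-\|v-u\|\ge1$. Put $\tau=\tau(v-u)$ and
\[
Q=\exp\Big(\sum_{j=1}^k\phi_\tau(v_j-u_j)\Big)\det_{1\le i,j\le k}\Big(e^{-\phi_\tau(v_j-u_i)}-e^{-\phi_\tau(v_j+u_i)}\Big).
\]
Then
\[
\big|P_n^+(u\to v)-Q\,P_n(u\to v)\big|\le\frac Cd\,P_n^+(u\to v),
\]
where $C$ depends only on $k$ and $p$. In particular, uniformly in $n$, $u$ and $v$,
\[
P_n^+(u\to v)=Q\,P_n(u\to v)\big(1+O(1/d)\big)\qquad\text{as }d\to\infty.
\]
\end{theorem}
\begin{proof}
Let $x=v-u$, and assume that $f(x)>0$, as otherwise there is nothing to prove. Let $\Delta_0$ be the set of all simple roots, and write $\hf=\hf_\tau$ and $\Pi=\Pi^f_{\Delta_0}(u,v)$. The determinant equals $D_{\Delta_0}\hf(u,v)$. By Theorem~\ref{thm:order}, we have to show that
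\begin{equation}\label{eq:goal}
\frac{D_{\Delta_0}f(u,v)}{f(x)}-\frac{D_{\Delta_0}\hf(u,v)}{\hf(x)}=O(\Pi/d).
\end{equation}

We first note that $\Pi^{\hf}_{\Delta_0}(u,v)\lesssim\Pi$. In (RT) this follows from $d\lesssim\tau$. In (LS) we need $N-\tau\lesssim\delta_j+\beta(u)\beta(v)$ for $j=j(\beta)$. For $\beta=e_j\pm e_i$ this follows from \eqref{eq:LS} and $2|\delta_i-\delta_j|\le|\beta(x)|\le\beta(u)\beta(v)$. For $\beta=e_j$ it follows from $N\lesssim\tau=2\delta_j+|x_j|$. So \eqref{eq:general} proves \eqref{eq:goal} for bounded $d$, and we may assume that $d$ is large.

Put $K=12k^2$ and $\eta=1/(10k^2)$. By Lemma~\ref{lem:transfer}, we can fix $L$ so that Lemma~\ref{lem:split} applies with exponent $K$ to both $f$ and $\hf$, at their admissible points, whenever a root is $L$-steep for $f$ at a point $y$ with $|y-x|\le d^\eta$. The hypothesis on $\lambda=\tau$ is provided by \eqref{eq:LS} and \eqref{eq:RT}.

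We expand both terms of \eqref{eq:goal} in the same way, by repeated use of \eqref{eq:split}. Each term $(\Delta,u',v')$ receives a weight $\omega$. The initial term has weight $1$. In an application of \eqref{eq:split}, the first term inherits the weight, and for each other term it is multiplied by $1+s$. We expand a term as long as $\omega\le d^\eta$ and $\Delta$ contains a root that is $L$-steep for $f$ at $y=v'-u'$. The process ends after at most $k$ rounds, with boundedly many terms. For each of them, $y\succ x$ has the parity of $x$, and
\begin{equation}\label{eq:tree}
1+|y-x|\le\omega,\qquad F(y)\le\omega^{-K}F(x),\qquad\Pi^F_\Delta(u',v')\lesssim\omega^{2k^2}\Pi\qquad(F=f,\hf).
\end{equation}
The last bound is asserted for admissible $y$; other terms vanish.

Consider a final term with $\omega>d^\eta$. By \eqref{eq:general} and \eqref{eq:tree}, it contributes $O(\omega^{-10k^2}\Pi)=O(\Pi/d)$ to each of the two quotients in \eqref{eq:goal}.

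Any other final term has no $L$-steep root, and all its blocks satisfy $T_B\ge d(y)\ge d/2$. Define $\rho$ and $\hat\rho$ as in Lemma~\ref{lem:fine}. By Lemmas~\ref{lem:refl} and~\ref{lem:flat} with $\xi=x$, the term contributes, up to a common sign,
\[
\rho\,\big(1+O(\omega/d)\big)\prod_BQ_B\qquad\text{and}\qquad\hat\rho\,\prod_BQ_B
\]
to the two quotients, and $\prod_BQ_B\asymp\Pi^f_\Delta(u',v')$. By Lemma~\ref{lem:fine} and \eqref{eq:tree}, the difference is
\[
\lesssim\omega^{2k^2}\,\Pi\,\Big(\frac{\omega^{1-K}}d+\frac{\omega^{2-K/2}}d+d^{-4/3}\Big)\lesssim\frac\Pi d,
\]
since $\omega^{2k^2}\le d^{1/5}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
If $\|x\|\le(r-\varepsilon)n$ and $P_n(u\to v)>0$, the classical saddle point formula for unrestricted walks (see, e.g., \cite{TZ}) reads
\begin{equation}\label{eq:free}
P_n(u\to v)=\frac{|\mathcal M|\,S(e^\theta)^ne^{-\theta\cdot x}}{(2\pi n)^{k/2}\sqrt{\det\nabla_\theta^2\log S(e^\theta)}}\big(1+O(1/n)\big).
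\end{equation}
Here $\theta$ is the saddle point for $\xi=x$, and $\mathcal M$ is the set of maxima of $|S|$ on the unit torus. In this range Theorem~\ref{thm:main} therefore gives $P_n^+(u\to v)$ itself with relative error $O(1/n)$, however close $u$ and $v$ are to the walls.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Vicious walkers with wall restriction}
The lock step and random turns models of vicious walkers are the cases $S=A$. Theorem~\ref{thm:main} holds for them with $\tau=n$ and with the solution $\tau$ of $\sum_j(\tau^2+x_j^2)^{1/2}=n$, respectively. The lock step model shows that the error term is optimal on every scale.

\begin{proposition}
In the lock step model with $k\ge2$, for every even $d$ with $2\le d\le n$, there are $u,v$ with $n-\|v-u\|=d$ and $|P_n^+-QP_n|\gtrsim P_n^+/d>0$.
\end{proposition}
\begin{proof}
Let $u_1=n+1$ and $u_2=n+3$, let all further gaps be $4n$, and put $v_j=u_j+n-d$. Only the first two walkers can meet, and none can reach the wall. With $a=d/2$ and $b=n-a\ge a$, we find
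\[
\frac{P_n^+}{P_n}=1-\frac{ab}{(a+1)(b+1)}\asymp\frac1d,\qquad Q=1-e^{-g(a)-g(b)},
\]
where $g(t)=(t+1)\log(t+1)-2t\log t+(t-1)\log(t-1)\ge1/t$. Since $1/t-\log(1+1/t)\gtrsim t^{-2}$ for $t\ge1$, it follows that $Q-P_n^+/P_n\gtrsim d^{-2}$.
\end{proof}

\subsection{The range of Feierl's formula}
Let $\Lambda=\tau(0)/n=\partial_{z_1}^2S(1,\dots,1)/S(1,\dots,1)$ and $\varpi(u)=\prod_ju_j\prod_{i<j}(u_j^2-u_i^2)$. The leading term in \cite[Theorem~5.1]{F} is
\[
F_n(u,v)=|\mathcal M|\,S(1,\dots,1)^n\Big(\frac2\pi\Big)^{k/2}(n\Lambda)^{-k^2-k/2}\frac{\varpi(u)\varpi(v)}{\prod_{j=1}^k(2j-1)!}.
\]

\begin{corollary}
Let $n\to\infty$, and let $u,v$ depend on $n$ with $P_n^+(u\to v)>0$. Then $P_n^+(u\to v)\sim F_n(u,v)$ if and only if $|u|+|v|=o(\sqrt n)$.
\end{corollary}
\begin{proof}
Put $x=v-u$ and $t=n\Lambda$. If $|x|>n^{2/3}$, then $P_n^+/F_n\le P_n/F_n\to0$ by Hoeffding's inequality. So let $|x|\le n^{2/3}$.

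Since $S(e^\theta)$ is even in $\theta$, we have $\tau=t(1+O(|x|^2/n^2))$, and \eqref{eq:free} gives
\[
P_n\sim|\mathcal M|\,S(1,\dots,1)^n(2\pi t)^{-k/2}e^{-|x|^2/2t}.
\]
Apply Lemma~\ref{lem:laplace} with $T=n$ and $\Psi=\Phi_\tau$. For $z\succ x$ in $\Omega$, the Hessian of $\Phi_\tau$ on $\conv(Wz)$ is $t^{-1}(1+O(|z|^2/n^2))$. So \eqref{eq:schur} and \eqref{eq:mom} give $Q\sim t^{-k^2}\int e^{(|x|^2-|z|^2)/2t}d\nu(z)$. By Lemma~\ref{lem:measure}, the right side equals $e^{-u\cdot v/t}\det(2\sinh(u_iv_j/t))$, for every $t>0$. Letting $t\to\infty$ in this identity shows that $\nu$ has total mass $2^k\varpi(u)\varpi(v)/\prod_j(2j-1)!$. Theorem~\ref{thm:main} now gives
\[
\frac{P_n^+(u\to v)}{F_n(u,v)}\sim\int_{SO(2k+1)}e^{-|v-\Ad(g)u|^2/(2n\Lambda)}\,dg.
\]
The function $|v-\Ad(g)u|^2$ has mean $|u|^2+|v|^2$ and never exceeds twice its mean. Hence the integral tends to $1$ if and only if $|u|^2+|v|^2=o(n)$.
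\end{proof}

\begin{remark}
The version of \cite{F} dated December 2010 also states the correction factor $1+1/(n\Lambda)$, which needs amending. For $k=1$, $S=A$ and $u=v=1$, the numbers $P_n^+$ are Catalan numbers, and the factor is $1-9/(4n)+O(n^{-2})$.
\end{remark}

\subsection{Skew standard tableaux}
Theorem~\ref{thm:order} is of interest even for $d=0$.

\begin{corollary}
Let $\lambda/\mu$ be a skew shape with $n$ cells, where $\lambda$ has at most $k$ rows. Up to factors depending only on $k$, the number of its standard tableaux is
\[
\frac{n!}{\prod_i(\lambda_i-\mu_i)!}\prod_{1\le i<j\le k}\frac{(\lambda_i-\lambda_j+1)(\mu_i-\mu_j+1)}{(\lambda_i-\lambda_j+1)(\mu_i-\mu_j+1)+\lambda_i-\mu_i}.
\]
\end{corollary}
\begin{proof}
The tableaux correspond to the $n$-step random turns walks in $\mathcal W^0$ from $u_j=\mu_{k+1-j}+j$ to $v_j=\lambda_{k+1-j}+j$. Here $V_j=1+v_j-u_j\le u_jv_j$, so only the roots $e_j-e_i$ matter in Theorem~\ref{thm:order}.
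\end{proof}

\appendix
\section{Gaussian determinants}

In type $A$ the following estimate is due to Graczyk and Sawyer~\cite{GS}. We follow their use of interlacing integrals, and treat type $B$ by applying the recursion twice. Write $\langle t\rangle=\min(1,t)$.

\begin{proposition}\label{prop:gauss}
In types $A$ and $B$, for all real $u,v$ in the open chamber,
\[
\sum_w\sgn(w)e^{wu\cdot v}\asymp e^{u\cdot v}\prod_{\beta>0}\langle\beta(u)\beta(v)\rangle,
\]
with constants depending only on the rank.
\end{proposition}
\begin{proof}
Put $\Gamma(y,b)=\prod_{i<j}\langle(y_j-y_i)(b_j-b_i)\rangle$. We first show that, for $u_0<u_1<\dots<u_l$ and $0<b_1<\dots<b_l$,
\begin{equation}\label{eq:inter}
\int\Gamma(y,b)\prod_{j=1}^lb_je^{b_j(y_j-u_j)}\,dy\asymp\Gamma\big((u_1,\dots,u_l),b\big)\prod_{j=1}^l\langle(u_j-u_0)b_j\rangle.
\end{equation}
The integral is over $u_{j-1}<y_j<u_j$, and the estimate also holds if each $y_j$ is restricted to the upper half of its interval.

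Let $t_j=\min(u_j-u_{j-1},1/b_j)$. The integral is comparable to
\[
\prod_jb_jt_j\prod_{i<j}\langle(u_j-u_i+t_i)(b_j-b_i)\rangle.
\]
For the lower bound, restrict to $t_j/4<u_j-y_j<t_j/2$. For the upper bound, use $y_j-y_i\le(u_j-u_i+t_i)(1+(u_i-y_i)/t_i)$. Since $\max(b_i,b_j-b_i)\asymp b_j$, we have
\[
\frac{\langle(u_j-u_i+t_i)(b_j-b_i)\rangle}{\langle(u_j-u_i)(b_j-b_i)\rangle}
\asymp1+\frac{\min(u_i-u_{i-1},1/b_j)}{u_j-u_i}
\asymp\frac{\langle(u_j-u_{i-1})b_j\rangle}{\langle(u_j-u_i)b_j\rangle}.
\]
The product over $1\le i<j$ telescopes to $\langle(u_j-u_0)b_j\rangle/(b_jt_j)$. This proves \eqref{eq:inter}.

In type $A$, put $b_j=v_j-v_0$. Subtracting consecutive rows gives
\[
\det_{0\le i,j\le l}(e^{u_iv_j})=e^{v_0(u_0+\dots+u_l)}\prod_{j=1}^lb_j\int\det_{1\le i,j\le l}(e^{y_ib_j})\,dy,
\]
and the claim follows from \eqref{eq:inter} by induction.

In type $B$, the claim is equivalent to
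\[
\det_{1\le i,j\le l}(\sinh u_iv_j)\asymp e^{u\cdot v}\,\Gamma(u,v)\prod_j\langle u_jv_j\rangle^j,
\]
which is clear for $l=1$. Put $h_j(t)=e^{tv_1}(v_j\cosh tv_j-v_1\sinh tv_j)$. Then
\[
(e^{-tv_1}\sinh tv_j)'=e^{-2tv_1}h_j(t),\qquad h_1=v_1,\qquad h_j'(t)=(v_j^2-v_1^2)e^{tv_1}\sinh tv_j.
\]
With $u_0=0$, we therefore have
\begin{align*}
\det(\sinh u_iv_j)&=e^{v_1\sum u_i}\int_{u_{i-1}<y_i<u_i}e^{-2v_1\sum y_i}\det(h_j(y_i))\,dy,\\
\det(h_j(y_i))&=v_1\prod_{j\ge2}(v_j^2-v_1^2)\int_{y_{i-1}<z_i<y_i}e^{v_1\sum z_i}\det_{2\le i,j\le l}(\sinh z_iv_j)\,dz_2\cdots dz_l.
\end{align*}
In the second line, use the induction hypothesis and \eqref{eq:inter} with $b_j=v_j+v_1$. The factors $\langle z_jv_j\rangle$ may be replaced by $\langle y_jv_j\rangle$, since $z_j\le y_j$ always and $z_j\ge y_j/2$ in the upper halves. With a prime denoting omission of the first coordinate, we obtain
\[
\det(h_j(y_i))\asymp v_1\,\Gamma(y',v')\prod_{j\ge2}(v_j-v_1)\,e^{(v_j+v_1)y_j}\langle y_jv_j\rangle^{j-1}\langle(y_j-y_1)v_j\rangle.
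\]
Insert this into the first line. The last two factors are together at most $\langle u_jv_j\rangle^j$. They are comparable to it if $y_1<u_1/2$ and the other $y_j$ lie in their upper halves. The integral of $v_1e^{-2v_1y_1}$, over $(0,u_1)$ or over $(0,u_1/2)$, is $\asymp\langle u_1v_1\rangle$. A last application of \eqref{eq:inter}, with $b_j=v_j-v_1$ for $j\ge2$, completes the induction.
\end{proof}

\end{document}
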